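\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\di}{div}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}[1]{\overline{#1}}

\title[Poles of forms and ideals in elliptic singularities]
{Poles of forms and cohomology of ideals in elliptic surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okuma's theorem on integrally closed ideals in
elliptic surface singularities, including his description of the Gorenstein
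singularities whose maximal ideal is a $p_g$-ideal. All the assertions are
derived from the fact that, on a resolution of an elliptic singularity, the
zeros of a $2$-form do not meet its poles. The proof works in every
characteristic, without the transversality assumption of the original.
\end{abstract}

\maketitle

\section{Introduction}

By a {\em normal surface singularity} we mean an excellent normal local
domain $(A,\m)$ of dimension two with an algebraically closed coefficient
field $k$. When $A$ is rational, Lipman \cite{Li69} showed that products of
integrally closed ideals are again integrally closed, and Cutkosky \cite{Cut}
proved the converse. For other singularities, the behavior of an integrally
closed $\m$-primary ideal $I$ is governed by the number
$q(I)=\dim_kH^1(X,I\cO_X)$, where $X$ is a resolution on which $I\cO_X$ is
invertible. This number lies between $0$ and the geometric genus $p_g(A)$.
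The ideals attaining the upper bound are the {\em $p_g$-ideals} of Okuma,
Watanabe and Yoshida \cite{OWYgood}. Okuma proved the following result on $q$
and on the normal reduction number $\bar r$ (see \S\ref{s:pre} for the
definitions).

\begin{introthm}[Okuma {\cite[Theorem 1]{Ok17}}]\label{t:main}
{\rm (1)} Let $A$ be elliptic. Then $\bar r(A)=2$, and each of the integers
$0,1,\dots,p_g(A)$ equals $q(I)$ for some integrally closed $\m$-primary
ideal $I$.

{\rm (2)} Let $p_g(A)>0$, and let $Z_E$ be the fundamental cycle. The
following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is Gorenstein and $\m$ is a $p_g$-ideal.
\item[(b)] $A$ is maximally elliptic and $-Z_E^2=1$.
\end{enumerate}
\end{introthm}

The proof of (1) in \cite{Ok17} uses R\"ohr's vanishing theorem \cite{Ro},
Tomari's results on elliptic sequences \cite{To}, cohomological cycles, and
the computation of $q(\ol{I^n})$ for large $n$ in \cite{OWYrees}. The proof
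of (2) uses theorems of Tomari and Sally on the embedding dimension, Yau's
classification of graphs, Yau's theorem that maximally elliptic singularities
are Gorenstein \cite{Yau}, and the analysis of base points in \cite{Ok05}.
Later, Nagy, N\'emethi and Okuma \cite{NNO} bounded $\bar r(A)$ by the
arithmetic genus plus one and found the range of $q$, for complex
singularities under topological restrictions. Okuma, Watanabe and Yoshida
\cite{OWYvan} proved this bound in general by a vanishing theorem on a partial
resolution, which gives another proof of the first assertion of (1).

In this paper we deduce the whole of Theorem~\ref{t:main} from one
computation. If a $2$-form on a resolution of an elliptic singularity has
divisor of zeros $N$ and cycle of poles $P$, then
\[
NP=(K_X+P)P=-2\chi(P)\le 0,
\]
so that $N$ and $P$ are disjoint. By duality, $q(I)$ then counts the forms
whose poles avoid the curve defined by a general element of $I$. This count
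ignores the multiplicity of the curve, which gives $\bar r(A)\le 2$. For a
nonsingular curve it rises by at most one under a blowing-up, which gives the
range of $q$. The same disjointness yields the list of all possible cycles of
poles, and (2) is read off from this list.

None of the results mentioned after Theorem~\ref{t:main} is assumed. Besides
textbook facts and the numerical facts contained in
Definition~\ref{d:ell}, we use only Serre duality on cycles, the
Grauert--Riemenschneider theorem, and the formula $-Z^2$ for the multiplicity.
The elliptic sequence enters only in (2), whose statement involves it. We also
dispense with \cite[Assumption 1.1]{Ok17}, a transversality hypothesis on
general elements of all integrally closed $\m$-primary ideals.

Several steps adapt known arguments, which we reprove. The duality in
Lemma~\ref{l:dual} is an algebraic version of \cite[Theorem 10.1.1]{NN1} and
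goes back to Laufer \cite{La72}. Comparing a degree with $-2\chi$ is also the
mechanism of \cite{Ro} and \cite{OWYvan}, and poles of forms on complex
elliptic singularities are studied in \cite{NN3}. The idea of blowing up along
a curve and then doubling the cycle is taken from
\cite[Lemma 3.6 and Proposition 3.12]{Ok17}. Further sources are given in the
text.

Section~\ref{s:pre} fixes the notation and expresses $q$ in terms of forms.
Section~\ref{s:nrn} contains the proof of (1), and Section~\ref{s:max} that
of (2).

\section{Preliminaries}\label{s:pre}

Since $A$ is excellent, its completion is normal, and completing changes
neither the exceptional curves nor the $\m$-primary ideals, their integral
closures and their invariants. We therefore assume that $A$ is complete, so
that it has a canonical module. We also assume that $A$ is not regular.

Let $X\to\spec A$ be a resolution with reduced exceptional curve
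$E=\sum E_i$, and let $\omega_X=\cO_X(K_X)$ be the canonical sheaf. Every
nonempty closed subset of $X$ meets $E$. A {\em cycle} is a divisor with
support in $E$. An effective divisor having no component in $E$ will be called
{\em horizontal}. For $0\ne h\in A$ we write $\di_X(h)=(h)_E+H$, with $(h)_E$
a cycle and $H$ horizontal.

For a cycle $D$ put $\chi(D)=-(K_X+D)D/2$. Then $\chi(D)=\chi(\cO_D)$ for
$D>0$, and $\chi(D+D')=\chi(D)+\chi(D')-DD'$. Let $B$ be a connected reduced
cycle. We say that $D$ is {\em anti-nef on $B$} if $DE_i\le0$ for all
$E_i\le B$. Among the nonzero cycles supported in $B$ and anti-nef on $B$
there is a smallest one, the {\em fundamental cycle} $Z_B$, and $Z_B\ge B$.

\subsection{Elliptic singularities}

\begin{defn}[Wagreich \cite{Wa}, Laufer \cite{La77}]\label{d:ell}
The singularity $A$ is {\em elliptic} if $\chi(Z_E)=0$ or, equivalently, if
$\min_{D>0}\chi(D)=0$ (see \cite[Corollary 4.2]{La77},
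\cite[(6.4), (6.5)]{To}). This does not depend on $X$. In this case the set of
cycles $D>0$ with $\chi(D)=0$ has a smallest element $E_{min}$, the
{\em minimally elliptic cycle} (\cite[\S3]{La77}).
\end{defn}

If $A$ is elliptic, any cycle $D>0$ with $\chi(D)=0$ is connected, because
each of its connected components has $\chi=0$ and so contains $E_{min}$.
Moreover, the geometric genus $p_g(A)=h^1(\cO_X)$ is at least
$h^1(\cO_D)=h^0(\cO_D)>0$.

\subsection{Integrally closed ideals}

Let $I$ be an integrally closed $\m$-primary ideal, and choose $X$ so that
$I\cO_X=\cO_X(-Z)$ for a cycle $Z$. Then $\ol{I^n}=H^0(\cO_X(-nZ))$. Put
$q_n=h^1(\cO_X(-nZ))$, so that $q_0=p_g(A)$ and $q_1=q(I)$. A general element
$h\in I$ has $\di_X(h)=Z+H$ with $H$ horizontal, and hence
\begin{equation}\label{eq:qH}
q_n=h^1(\cO_X(nH)).
\end{equation}
Let $Q$ be a minimal reduction of $I$. It is generated by two elements,
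$Q\cO_X=I\cO_X$, and $\dim_kA/Q$ is the multiplicity of $I$, which equals
$-Z^2$ (see e.g.\ \cite[Theorem 3.2]{OWYrees}).

\begin{defn}
The {\em normal reduction number} $\bar r(I)$ is the least $r\ge0$ such that
$\ol{I^{n+1}}=Q\ol{I^n}$ for all $n\ge r$. The maximum of $\bar r(I)$ over all
$I$ is denoted by $\bar r(A)$.
\end{defn}

The generators of $Q$ give an exact Koszul complex
\[
0\to\cO_X(-(n-1)Z)\to\cO_X(-nZ)^{\oplus2}\to\cO_X(-(n+1)Z)\to0.
\]
As $H^2$ vanishes on $X$, its cohomology sequence yields the well-known
formula (cf.\ \cite[\S1]{OWYtan})
\begin{equation}\label{eq:kos}
\dim_k\ol{I^{n+1}}/Q\ol{I^n}=q_{n-1}-2q_n+q_{n+1}\qquad(n\ge1).
\end{equation}

\subsection{Forms}

An element of the canonical module $K_A=H^0(X\setminus E,\omega_X)$ will be
called a {\em form}. Neither $K_A$ nor its submodule $H^0(\omega_X)$ depends
on $X$. For a form $\eta\ne0$ we write
\[
\di_X(\eta)=N(\eta)-P(\eta),
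\]
where the two terms are effective and have no common component. We call
$P(\eta)$ the {\em polar cycle} of $\eta$, and set $P(0)=0$.

Let $H$ be a horizontal divisor, not necessarily reduced. Let
$V(H)\subset K_A$ be the space of forms whose restriction to $H\setminus E$
extends to a section of $\omega_X|_H$. Explicitly, near a point of $H\cap E$
write $\eta=(u/w)\theta$, where $\theta$ generates $\omega_X$, $u$ is regular,
and $w$ is an equation of an effective cycle. If $t$ is an equation of $H$,
the condition at this point is $u\in(t,w)$.

\begin{lem}[cf.\ {\cite[Theorem 10.1.1]{NN1}}]\label{l:dual}
For every horizontal divisor $H$ we have
\[
h^1(\cO_X(H))=\dim_kV(H)/H^0(\omega_X).
\]
In particular, $p_g(A)=\dim_kK_A/H^0(\omega_X)\ge h^1(\cO_X(H))$.
\end{lem}

\begin{proof}
Take a cycle $W>0$ so large that $K_A=H^0(\omega_X(W))$ and
$H^1(\cO_X(H))=H^1(\cO_W(H))$. This is possible by the finite generation of
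$K_A$ and the theorem on formal functions. Put $\omega_W=\omega_X(W)|_W$. The
Grauert--Riemenschneider theorem $H^1(\omega_X)=0$, which holds in every
characteristic \cite[Theorem 2.3]{Li78}, gives
$H^0(\omega_W)=K_A/H^0(\omega_X)$. By Serre duality, $h^1(\cO_W(H))$ is the
dimension of the subspace $H^0(\omega_W(-H))$ of $H^0(\omega_W)$. With $w$ an
equation of $W$, the class of $\eta=(u/w)\theta$ lies in this subspace exactly
when $u\in(t,w)$ at every point of $H\cap E$. The formula for $p_g(A)$ is the
case $H=0$.
\end{proof}

\section{The normal reduction number and the range of $q$}\label{s:nrn}

In this section $A$ is elliptic and $X$ is any resolution.

\begin{lem}\label{l:key}
For every form $\eta\ne0$, the divisors $N(\eta)$ and $P(\eta)$ are disjoint.
\end{lem}

\begin{proof}
Call them $N$ and $P$. They are effective without common component, and
$NP=(K_X+P)P=-2\chi(P)\le0$.
\end{proof}

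\begin{cor}\label{c:supp}
Let $H$ be horizontal. A form lies in $V(H)$ if and only if its polar cycle is
disjoint from $H$. Consequently $h^1(\cO_X(nH))=h^1(\cO_X(H))$ for all
$n\ge1$.
\end{cor}

\begin{proof}
A form without poles near $H$ lies in $V(H)$. If $P(\eta)$ meets $H$ at $x$,
then $\eta=(u/w)\theta$ near $x$, where $w$ is an equation of $P(\eta)$ and,
by Lemma~\ref{l:key}, $u$ is a unit. So $u\notin(t,w)$ and $\eta\notin V(H)$.
It follows that $V(nH)=V(H)$, and Lemma~\ref{l:dual} gives the last assertion.
\end{proof}

\begin{thm}\label{t:range}
The invariant $q$ takes each of the values $0,1,\dots,p_g(A)$.
\end{thm}

\begin{proof}
Let $0\ne h\in\m$ and write $\di_X(h)=Z+H$ with $Z=(h)_E$. We first check that
$h^1(\cO_X(H))$ is a value of $q$. Consider the sequence
\[
0\to\cO_X(H)\to\cO_X(2H)\to\cO_H(2H)\to0.
\]
The scheme $H$ is finite over $\spec A$, hence affine. So
$H^1(\cO_X(H))\to H^1(\cO_X(2H))$ is surjective, and it is bijective by
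Corollary~\ref{c:supp}. Thus all sections of $\cO_H(2H)$ lift to $X$, and
$\cO_X(2H)$ has no base point on $H$. It clearly has none outside $H$. Since
$\cO_X(2H)\cong\cO_X(-2Z)$, the integrally closed $\m$-primary ideal
$I=H^0(\cO_X(-2Z))$ satisfies $I\cO_X=\cO_X(-2Z)$ and
$q(I)=h^1(\cO_X(H))$.

Next choose a cycle $Z$ such that $\cO_X(-Z)$ is very ample over $A$; a large
multiple of a cycle negative on every $E_i$ will do. Finitely many of its
sections embed $X$ in a projective space over $A$, and $E$ in a projective
space over $k$. Let $h$ be a general $k$-linear combination of them. By
Bertini's theorem for hyperplane sections, which is valid in every
characteristic, $H=\di_X(h)-Z$ is horizontal and meets $E$ transversally. In
particular $H$ is nonsingular. As $H$ meets every $E_i$,
Corollary~\ref{c:supp} gives $V(H)=H^0(\omega_X)$.

Keep $h$ fixed, and let $X'\to X$ be the blowing-up at a closed point
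$x\in H$. The horizontal part $H'$ of $\di_{X'}(h)$ is isomorphic to $H$, and
\[
\omega_{X'}|_{H'}=(\omega_X|_H)(x).
\]
Hence $V(H')$ contains $V(H)$ with codimension at most one. The restrictions
to $H$ of all forms have poles of bounded order, because $K_A$ is finitely
generated. So after repeating this operation often enough over each of the
finitely many closed points of $H$, we arrive at $V(H')=K_A$. By
Lemma~\ref{l:dual}, the number $h^1(\cO_{X'}(H'))$ has then risen from $0$ to
$p_g(A)$ in steps of at most one. The first paragraph, applied at each step,
completes the proof.
\end{proof}

\begin{thm}\label{t:r}
We have $\bar r(A)=2$.
\end{thm}

\begin{proof}
For any $I$ we have $q_n=q(I)$ for $n\ge1$, by \eqref{eq:qH} and
Corollary~\ref{c:supp}. The right side of \eqref{eq:kos} is therefore $0$ for
$n\ge2$, and $p_g(A)-q(I)$ for $n=1$. So $\bar r(I)\le2$, with equality when
$q(I)<p_g(A)$. Such an ideal exists by Theorem~\ref{t:range}.
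\end{proof}

This proves Theorem~\ref{t:main} (1).

\section{Which Gorenstein singularities have $q(\m)=p_g(A)$?}\label{s:max}

From now on $X$ is the minimal resolution. Thus $K=K_X$ is nef, that is,
$KE_i\ge0$ for all $i$. Let $Z_K$ be the rational cycle with $(K+Z_K)E_i=0$
for all $i$. If $Z_K$ is integral, $A$ is called {\em numerically Gorenstein}.

\begin{defn}[Yau \cite{Yau}]
Let $A$ be elliptic. Starting from $B_0=E$, put $Z_j=Z_{B_j}$. As long as
$Z_jE_{min}=0$, take the union of the curves $E_i\le B_j$ with $Z_jE_i=0$, and
let $B_{j+1}$ be its connected component containing $\supp(E_{min})$. The
process stops at an index $m$ with $Z_mE_{min}<0$, and $Z_0,\dots,Z_m$ is the
{\em elliptic sequence}. We call $A$ {\em maximally elliptic} if it is
numerically Gorenstein and $p_g(A)=m+1$.
\end{defn}

On any other resolution the elliptic sequence is the pull-back of this one, so
nothing is lost by working on $X$. The next lemma and
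Proposition~\ref{p:poles} (1) are classical (\cite{Yau}, \cite{To}); the
argument is the one found in \cite[\S3.2]{NN3}.

\begin{lem}\label{l:split}
Let $A$ be elliptic. Let $D\ne0$ be a cycle supported in $B_j$ and anti-nef on
$B_j$, with $\chi(D)=0$. Then $\chi(Z_j)=0$. If $D\ne Z_j$, then $j<m$,
$D-Z_j\ge E_{min}$, and $D-Z_j$ is supported in $B_{j+1}$.
\end{lem}

\begin{proof}
We have $D'=D-Z_j\ge0$ and $0=\chi(Z_j)+\chi(D')+(-Z_jD')$. The three terms
are nonnegative, so they vanish. If $D'\ne0$, then $D'$ is connected,
$D'\ge E_{min}$, and $Z_jE_i=0$ for every $E_i\le D'$.
\end{proof}

\begin{prop}\label{p:poles}
Let $A$ be elliptic and numerically Gorenstein. Put
$D_j=Z_K-(Z_0+\dots+Z_{j-1})$ for $0\le j\le m+1$.
\begin{enumerate}
\item $D_j=Z_j+\dots+Z_m$ and $\chi(Z_j)=0$ for $j\le m$, and $D_{m+1}=0$.
\item Every nonzero polar cycle is one of $D_0,\dots,D_m$.
\item $p_g(A)$ is the number of nonzero polar cycles.
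\end{enumerate}
Hence $A$ is maximally elliptic if and only if each of $D_0,\dots,D_m$ is a
polar cycle.
\end{prop}

\begin{proof}
(1) Let $j\le m$. The cycles $Z_0,\dots,Z_{j-1}$ are numerically trivial on
$B_j$, so
\begin{equation}\label{eq:can}
(K+D_j)E_i=0\quad\text{for all }E_i\le B_j.
\end{equation}
Thus $D_j$ is anti-nef on $B_j$. It is nonzero, since
$D_jE_{min}=-KE_{min}=E_{min}^2<0$. Suppose that $D_j$ is supported in $B_j$,
as is true for $j=0$. Then $\chi(D_j)=0$ by \eqref{eq:can}. By
Lemma~\ref{l:split}, $\chi(Z_j)=0$, and $D_{j+1}$ is supported in $B_{j+1}$ if
$j<m$ and is zero if $j=m$. Induction on $j$ gives (1).

(2) Let $P>0$ be a polar cycle. The divisor $K+P$ is nef: it has degree zero
on the components of $P$ by Lemma~\ref{l:key}, and both $K$ and $P$ are
nonnegative on the other curves. Let $j\le m$ be the largest index with
$\supp(P)\subset B_j$. By \eqref{eq:can}, $D_j-P$ is anti-nef on $B_j$. If it
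were nonzero, we would have $D_j-P\ge Z_j$, that is, $0<P\le D_{j+1}$. This is
excluded by (1) and the choice of $j$.

(3) Put $V_j=H^0(\omega_X(D_j))$. By (2), these spaces decrease from $V_0=K_A$
to $V_{m+1}=H^0(\omega_X)$, and $V_j\setminus V_{j+1}$ consists of the forms
with polar cycle $D_j$. Let $\eta$ and $\eta'$ be two such forms. By
Lemma~\ref{l:key}, the function $\eta'/\eta$ is regular near $B_j$, so it
restricts to a constant $c\in k$ on this connected reduced projective curve.
The polar cycle of $\eta'-c\eta$ is then smaller than $D_j$, whence
$\eta'-c\eta\in V_{j+1}$. So $\dim_kV_j/V_{j+1}$ is $1$ if $D_j$ is a polar
cycle and $0$ otherwise. Now apply Lemma~\ref{l:dual}.
\end{proof}

We need two formulas for $\m$, valid for any $A$
(cf.\ \cite[Lemma 4.2]{Ok17}, \cite[\S3]{OWYtan}). Let $\phi\colon Y\to X$ be
a composition of blowing-ups at points such that $\m\cO_Y=\cO_Y(-M)$ for a
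cycle $M$, and put $Z=\phi_*M$. On $X$ we have $(h)_E\ge Z$ for all nonzero
$h\in\m$, with equality for general $h$. In particular $Z$ is anti-nef on $E$
and $Z\ge Z_E$. Let $F_i$ be the total transforms on $Y$ of the exceptional
curves of the blowing-ups. They are orthogonal to each other and to all
pull-backs from $X$, and $F_i^2=-1$. We have
\[
K_Y=\phi^*K+\sum F_i,\qquad M=\phi^*Z+\sum a_iF_i,\qquad a_i=-MF_i\ge0.
\]
Let $Q$ be a minimal reduction of $\m$ and put $e=\dim_kA/Q$. Then
\begin{gather}
e=-M^2=-Z^2+\sum a_i^2,\label{eq:e}\\
1+q(\m)-p_g(A)=\chi(M)=\chi(Z)+\tfrac12\sum(a_i^2+a_i).\label{eq:chi}
\end{gather}
The first equality of \eqref{eq:chi} comes from the cohomology sequence of
$0\to\cO_Y(-M)\to\cO_Y\to\cO_M\to0$, since $H^0(\cO_Y(-M))=\m$.

\begin{proof}[Proof of Theorem~\ref{t:main} {\rm (2)}]
(a) $\Rightarrow$ (b). For $I=\m$ we have $q_0=q_1=p_g(A)$, and
$q_2\le p_g(A)$ by \eqref{eq:qH} and Lemma~\ref{l:dual}. So \eqref{eq:kos}
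gives $\ol{\m^2}=Q\m$. Then $\m/Q$ lies in the socle of the Gorenstein ring
$A/Q$, and $e\le2$ (cf.\ \cite[\S2]{OWYtan}). By \eqref{eq:e} and
\eqref{eq:chi} we have $2=e-KZ+\sum a_i$, and therefore
\[
KZ\le\sum a_i\le\sum a_i^2=e+Z^2\le2+Z^2\le1.
\]
If $KZ=0$, then $K$ is numerically trivial. In that case every polar cycle
$P=P(\eta)$ satisfies $P^2=N(\eta)P\ge0$, so $P=0$, contrary to $p_g(A)>0$.
Hence $KZ=1$ and $Z^2=-1$. Since $Z_E(Z-Z_E)\le0$, we have
\[
-1=Z^2\le Z_E^2+(Z-Z_E)^2\le-1+(Z-Z_E)^2,
\]
which forces $Z=Z_E$. Thus $-Z_E^2=1$ and $\chi(Z_E)=0$, so $A$ is elliptic.

Let $\eta$ generate $K_A$. Its divisor is a cycle, necessarily $-Z_K$, so $A$
is numerically Gorenstein. By Proposition~\ref{p:poles} (1),
$KZ_j=-Z_j^2\ge1$ for all $j$, and
\[
K(Z_K-mZ)\ge(m+1)-m>0.
\]
As $K$ is nef, some $E_i$ has a positive coefficient in $Z_K-mZ$. Take
$h\in\m$ with $(h)_E=Z$. The forms $\eta,h\eta,\dots,h^m\eta$ have poles of
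distinct positive orders along $E_i$. They give $m+1$ different nonzero polar
cycles, so $A$ is maximally elliptic by Proposition~\ref{p:poles}.

(b) $\Rightarrow$ (a). By Proposition~\ref{p:poles}, each of $D_0,\dots,D_m$
is a polar cycle. Take $\eta$ with $P(\eta)=D_0$. Since $D_0\ge E$,
Lemma~\ref{l:key} shows that $N(\eta)$ misses $E$, so $N(\eta)=0$. Hence
$K_A=H^0(X\setminus E,\cO_X)\eta=A\eta$, and $A$ is Gorenstein.

Suppose that $q(\m)<p_g(A)$. Then \eqref{eq:chi} forces $\chi(Z)=0$ and
$a_i=0$ for all $i$. So $-Z^2=e$, and $e\ge2$ because $A$ is not regular. In
particular $Z\ne Z_0$. Lemma~\ref{l:split} now gives $m\ge1$ and
$Z\ge Z_0+E_{min}$. Note that $D_1\ge Z_1\ge E_{min}$. Since
$D_0-Z\le D_1-E_{min}$, we get $P(h\eta)\le D_1-E_{min}$ for every $h\in\m$,
whereas $P(h\eta)=D_0$ if $h$ is a unit. Thus $D_1$ is not a polar cycle, a
contradiction.
\end{proof}

We close by showing how the polar cycles distinguish two singularities with
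the same graph.

\begin{ex}[Laufer; see {\cite[Example 4.11]{Ok17}}]
For both of the complex hypersurfaces $x^2+y^3+z^{18}=0$ and
$z^2=y(x^4+y^6)$, the curve $E$ is a chain $E_0+E_1+E_2$ with $E_2$ elliptic,
and $Z_j=E_j+\dots+E_2$ for $j=0,1,2$. Let $\eta$ generate $K_A$, and let
$h\in\m$ be general. In the first case $Z=Z_0$. The forms
$\eta,h\eta,h^2\eta$ have polar cycles $D_0,D_1,D_2$, so $p_g(A)=3$ and $\m$
is a $p_g$-ideal. In the second case $Z=Z_0+Z_1$. Then $P(h\eta)=D_2$ and
$D_1$ does not occur, so $p_g(A)=2$ and $\m$ is not a $p_g$-ideal.
\end{ex}

\begin{thebibliography}{99}

\bibitem{Cut}
S.~D. Cutkosky, \emph{A new characterization of rational surface
singularities}, Invent. Math. \textbf{102} (1990), 157--177.

\bibitem{La72}
H.~B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94}
(1972), 597--608.

\bibitem{La77}
H.~B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math.
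\textbf{99} (1977), 1257--1295.

\bibitem{Li69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic
surfaces and unique factorization}, Inst. Hautes \'Etudes Sci. Publ. Math.
\textbf{36} (1969), 195--279.

\bibitem{Li78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math.
(2) \textbf{107} (1978), 151--207.

\bibitem{NN1}
J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities I.
Generalities and examples}, Math. Ann. \textbf{375} (2019), 1427--1487.

\bibitem{NN3}
J.~Nagy and A.~N\'emethi, \emph{The Abel map for surface singularities III.
Elliptic germs}, arXiv:1902.07493.

\bibitem{NNO}
J.~Nagy, A.~N\'emethi and T.~Okuma, \emph{Normal reduction number of normal
surface singularities}, arXiv:2108.12274.

\bibitem{Ok05}
T.~Okuma, \emph{Numerical Gorenstein elliptic singularities}, Math. Z.
\textbf{249} (2005), 31--62.

\bibitem{Ok17}
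T.~Okuma, \emph{Cohomology of ideals in elliptic surface singularities},
Illinois J. Math. \textbf{61} (2017), 259--273; arXiv:1804.07558.

\bibitem{OWYgood}
T.~Okuma, K.-i. Watanabe and K.~Yoshida, \emph{Good ideals and $p_g$-ideals in
two-dimensional normal singularities}, Manuscripta Math. \textbf{150} (2016),
499--520.

\bibitem{OWYrees}
T.~Okuma, K.-i. Watanabe and K.~Yoshida, \emph{Rees algebras and $p_g$-ideals
in a two-dimensional normal local domain}, Proc. Amer. Math. Soc. \textbf{145}
(2017), 39--47.

\bibitem{OWYtan}
T.~Okuma, K.-i. Watanabe and K.~Yoshida, \emph{Gorensteinness for normal
tangent cones of elliptic ideals}, arXiv:2302.07991.

\bibitem{OWYvan}
T.~Okuma, K.-i. Watanabe and K.~Yoshida, \emph{A variant of R\"ohr's vanishing
theorem with an application to the normal reduction number for normal surface
singularities}, arXiv:2512.13042.

\bibitem{Ro}
A.~R\"ohr, \emph{A vanishing theorem for line bundles on resolutions of
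surface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995),
215--223.

\bibitem{To}
M.~Tomari, \emph{A $p_g$-formula and elliptic singularities}, Publ. Res. Inst.
Math. Sci. \textbf{21} (1985), 297--354.

\bibitem{Wa}
P.~Wagreich, \emph{Elliptic singularities of surfaces}, Amer. J. Math.
\textbf{92} (1970), 419--454.

\bibitem{Yau}
S.~S.-T. Yau, \emph{On maximally elliptic singularities}, Trans. Amer. Math.
Soc. \textbf{257} (1980), 269--329.

\end{thebibliography}

\end{document}
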